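\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage{cite}
\usepackage{enumerate}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Ric}{Ric}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\title{Closed quasi-Einstein manifolds without Killing vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colling and Dunajski showed that a closed non-gradient quasi-Einstein $n$-manifold has a Killing vector field if $m\geq 2$ or $m\leq 2-n$. We show (Theorem 1.1) that this conclusion fails for every $m<0$, in every dimension $n\geq\max\{6,2|m|+5\}$. Their bound for negative $m$ is therefore optimal up to an asymptotic factor of two. For each $m<0$ some of our examples have no Killing vectors even locally. The metrics are doubly warped products over a circle, and they come from periodic orbits which we find by a degree argument.
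\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a Riemannian $n$-manifold and $X$ a vector field on $M$ with dual 1-form $X^\flat$. The triple $(M,g,X)$ is called quasi-Einstein if, for some constants $m\neq0$ and $\lambda$,
\begin{equation}\label{QEE}
\Ric(g)=\frac1m X^\flat\otimes X^\flat-\frac12\mathcal{L}_Xg+\lambda g .
\end{equation}
It is non-gradient if $X^\flat$ is not exact. The quasi-Einstein equations (QEE) \eqref{QEE} govern extremal black hole horizons when $m=2$ \cite{KL13} and define Einstein-Weyl structures when $m=2-n$. Gradient solutions with $m$ a positive integer are the bases of warped product Einstein metrics \cite{KK03}.

On a closed manifold the QEE can force a continuous symmetry. Dunajski and Lucietti \cite{DL23} proved that every closed non-gradient solution with $m=2$ has a non-zero Killing vector of the form
\begin{equation}\label{Kansatz}
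K=\frac2m\Gamma X+\nabla\Gamma,\qquad \Gamma>0 .
\end{equation}
Tod \cite{T92} had earlier found a Killing vector on compact Einstein-Weyl spaces, and Cochran \cite{C24} gave a sufficient condition for one to exist for general $m$. The strongest result of this kind is due to Colling and Dunajski \cite[Theorem 1.1]{CD}: a Killing vector \eqref{Kansatz} exists on every closed non-gradient solution with $m\geq2$ or $m\leq 2-n$. For $m\neq 2$ and a suitable $\Gamma$ they derive the identity
\[
\int_M\Gamma^{\frac m2-1}\Big(\frac14|\mathcal{L}_Kg|^2+\frac{1}{m-2}(\operatorname{div}K)^2\Big)\mathrm{vol}_g=0,
\]
whose integrand is an indefinite quadratic form when $2-n<m<2$.

One may ask whether the restriction on $m$ is only a feature of this proof. Colling and Dunajski deduce that $X\equiv0$ when $\lambda\leq0$ and $m\leq2-n$ \cite[Theorem 1.3]{CD}. They expect this to hold for all $m<0$, and note that their argument would need the Killing vector in that whole range. De Carvalho and Costa-Filho \cite[Theorem F]{CC26} have since proved $X\equiv0$ for $\lambda\leq0$ and $m\leq-2$ in all dimensions by another method (see \cite{W26} for quantitative results). So the dimension-dependent bound is not needed for that consequence. We show that such a bound is needed for the Killing vector itself.

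\begin{theorem}\label{main}
Let $n\geq6$ and
\begin{equation}\label{range}
-\Big\lfloor\frac{n-3}{2}\Big\rfloor<m<0 .
\end{equation}
Then there is a closed connected $n$-manifold $M$ with a non-gradient solution $(g,X)$ of \eqref{QEE}, with $\lambda=1$, such that $(M,g)$ has no non-zero Killing vector field. If $n\equiv1\pmod 4$, the solution can be chosen so that no open subset of $M$ has a non-zero Killing vector field.
\end{theorem}

We are not aware of an earlier closed non-gradient quasi-Einstein manifold without Killing vectors, for any $m$. Combining Theorem \ref{main} with \cite[Theorem 1.1]{CD} determines how fast the critical dimension grows.

\begin{cor}\label{crit}
For $m<0$ let $n(m)$ be the least dimension of a closed non-gradient solution of \eqref{QEE} without non-zero Killing vector fields. Then $n(m)$ is finite and
\[
|m|+2<n(m)\leq\max\{6,\,2|m|+5\}.
\]
\end{cor}

The ranges $0<m<2$ and $2-n<m\leq-\lfloor\frac{n-3}2\rfloor$ are not settled here, and neither are the remaining cases with $n\leq5$. Our examples have $\lambda>0$, so they are consistent with the expected triviality for $\lambda\leq0$.

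In the examples $X^\flat$ is closed but not exact. For $m>0$ such a solution on a closed manifold is locally the product of a line and an Einstein manifold \cite{BGKW22,KL24,W23}. For $m\leq2-n$ it is locally a warped product with a line as fibre \cite[Theorem 2.6]{CD}. In both cases translation along the line is an isometry. The next theorem, from which Theorem \ref{main} follows, shows that for intermediate $m$ the metric can instead oscillate along the line.

\begin{theorem}\label{warped}
For $i=1,2$ let $(N_i,h_i)$ be a connected Riemannian manifold of dimension $p_i\geq2$ with $\Ric(h_i)=h_i$, and let $1-\min\{p_1,p_2\}<m<0$. Then there are positive analytic functions $W,r_1,r_2$ of $s\in\R$, with a common period, such that
\begin{equation}\label{ansatz}
g=W(s)\,\dd s^2+\frac{h_1}{r_1(s)}+\frac{h_2}{r_2(s)},\qquad X^\flat=m\,\dd s
\end{equation}
solves \eqref{QEE} with $\lambda=1$ on $\R\times N_1\times N_2$. Moreover, every Killing vector field of $g$ on a connected open set $I\times V_1\times V_2$ is the sum of Killing vector fields of $(V_1,h_1)$ and $(V_2,h_2)$.
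\end{theorem}

In Section \ref{secode} we reduce the QEE for \eqref{ansatz} to a polynomial system of ODEs, in which the product solution is a stable equilibrium. In Section \ref{secest} we find a second stable behaviour, which we call collapse, and show that solutions which avoid collapse are eventually confined to a fixed compact set. In Section \ref{secper} the two behaviours become two attracting fixed points of a continuous return map, and a degree count gives a third fixed point. This is the periodic orbit. The picture resembles the discretely self-similar solution that separates dispersal from collapse in Choptuik's work \cite{Ch93}. The theorems are proved in Section \ref{seckill}, and Appendix \ref{appdeg} contains the degree count.

\section{Doubly warped quasi-Einstein structures}\label{secode}

Throughout Sections \ref{secode}--\ref{secper} we fix $p_1,p_2$ and $m$ as in Theorem \ref{warped} and set
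\[
\mu=-m,\qquad P=p_1+p_2,\qquad \nu=P-1-\mu .
\]
The hypothesis on $m$ is equivalent to
\begin{equation}\label{hyp}
\mu>0,\qquad \nu>\max\{p_1,p_2\}.
\end{equation}

\subsection{Reduction to a polynomial system}
We introduce two further unknowns $A_1,A_2$ and write
\[
a=p_1A_1+p_2A_2,\qquad \rho=p_1r_1+p_2r_2,\qquad B=a-\nu,\qquad D=B^2-p_1A_1^2-p_2A_2^2+\nu .
\]
In terms of $\alpha_i=A_i-1$ we have
\begin{equation}\label{Dalpha}
B-1=\mu+p_1\alpha_1+p_2\alpha_2,\qquad D=(B-1)^2-p_1\alpha_1^2-p_2\alpha_2^2+\mu .
\end{equation}
With a prime denoting $\dd/\dd s$, consider the system
\begin{equation}\label{ode}
r_i'=2r_i(1-A_i),\qquad A_i'=W(r_i-A_i),\qquad W'=2W(B-1-W)
\end{equation}
and the constraint
\begin{equation}\label{con}
D=W(\rho-\nu).
\end{equation}

\begin{lemma}\label{reduction}
If $(r_1,r_2,A_1,A_2,W)$ is a positive solution of \eqref{ode} and \eqref{con}, then \eqref{ansatz} solves the QEE with $\lambda=1$. The eigenvalues of the Ricci endomorphism depend only on $s$, and the eigenvalue on $TN_i$ is $1+\mu\alpha_i/W$.
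\end{lemma}

\begin{proof}
Let $e=W^{-1/2}\partial_s$. The level sets of $s$ have principal curvatures $H_i=e(\log r_i^{-1/2})=W^{-1/2}\alpha_i$, and $X=\xi e$ with $\xi=-\mu W^{-1/2}$. The mixed components of \eqref{QEE} vanish identically. By the curvature formulae for warped products, the other components are
\begin{subequations}
\begin{align}
r_i-e(H_i)-(p_1H_1+p_2H_2)H_i&=1-\xi H_i,\label{tan}\\
-\sum_i p_i\big(e(H_i)+H_i^2\big)&=1-\frac{\xi^2}{\mu}-e(\xi).\label{nor}
\end{align}
\end{subequations}
We have $e(W^{-1/2})=-W^{-1}(B-1-W)$ and $p_1H_1+p_2H_2-\xi=W^{-1/2}(B-1)$. Hence \eqref{tan} reads $r_i-1=A_i'/W+\alpha_i$, which is the second equation in \eqref{ode}. Using $a'=W(\rho-\nu-B)$, the difference of the two sides of \eqref{nor}, multiplied by $W$, is
\[
-a'+(B-1-W)(B-1)-\sum_ip_i\alpha_i^2+\mu-W=D-W(\rho-\nu)=0 .
\]
The right-hand sides of \eqref{tan} and \eqref{nor} are the Ricci eigenvalues.
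\end{proof}

Formally, \eqref{ode} and \eqref{con} say that $e^{2s}g$ becomes Ricci-flat after adding a third Einstein factor of radius $e^s$ and dimension $-\nu$. This reflects the duality $m\leftrightarrow2-n-m$ of \cite{C12}. Our variables are modelled on those used for multiply warped products with positive dimensions in \cite{B99,DW09}.

\subsection{The phase space}
Let $\cC$ be the set of points $(r_1,r_2,A_1,A_2,W)\in[0,\infty)^5$ satisfying \eqref{con}, and let $\cC_+\subset\cC$ be the part where all five coordinates are positive. Along a solution of \eqref{ode} put $\tau(s)=\int_0^sW$. Direct calculation gives
\begin{equation}\label{basic}
(A_ie^{\tau})'=Wr_ie^{\tau},\qquad a'=W(\rho-a),\qquad \big(e^{2\tau}(D-W(\rho-\nu))\big)'=0 .
\end{equation}
So $\cC$ and $\cC_+$ are forward invariant. On $\cC$ the functions $A_ie^\tau$ are non-decreasing, and
\begin{equation}\label{basic2}
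(\log r_i)'\leq2,\qquad A_i(s)\leq e^{-\tau}A_i(0)+(1-e^{-\tau})\max_{[0,s]}r_i,\qquad D\leq W\rho .
\end{equation}
Together with $W'\leq2BW$, this shows that solutions in $\cC$ exist for all $s\geq0$.

Hypothesis \eqref{hyp} controls where the quadratic polynomial $D=D(A_1,A_2)$ can be small. We set $L=16\nu$.

\begin{lemma}\label{alg}
There are constants $c>0$ and $\eta\in(0,1)$ such that the following hold for $A_1,A_2\geq0$.
\begin{enumerate}[(i)]
\item If $D\leq c$, then one of $A_1,A_2$ is greater than $1+3\eta$ and the other is less than $1$.
\item If $a\geq L/2$, then $a^2/4\leq D\leq a^2$.
\item The polynomials $D(\cdot,0)$ and $D(0,\cdot)$ each have two distinct real roots. Their smaller roots $A_1^*$ and $A_2^*$ satisfy $1<A_i^*<\nu/p_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $p=\min\{p_1,p_2\}$ and $y=p_1\alpha_1+p_2\alpha_2$. Then $\sum p_i\alpha_i^2\leq(y^2-2p_1p_2\alpha_1\alpha_2)/p$, and $(\mu+y)^2-y^2/p\geq-\mu^2/(p-1)$. So \eqref{Dalpha} gives
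\[
D\geq2c+\frac{2p_1p_2}{p}\alpha_1\alpha_2,\qquad\text{where}\quad c=\frac{\mu(p-1-\mu)}{2(p-1)}>0 .
\]
If $D\leq c$, then $\alpha_1\alpha_2\leq-cp/(2p_1p_2)$. As $\alpha_i\geq-1$, (i) holds for any $\eta<\min\{1,cp/(6p_1p_2)\}$.

For (ii) use $a^2/2-2\nu a\leq D\leq(a-\nu)^2+\nu$. For (iii), the convex quadratic $D(0,\cdot)$ is positive on $[0,1]$ by (i), and its value at $\nu/p_2$ is $\nu(1-\nu/p_2)<0$. The same argument applies to $D(\cdot,0)$.
\end{proof}

\subsection{The product solution}
The point $O=(1,1,1,1,\mu)\in\cC_+$ is an equilibrium, and it corresponds to a product metric with $X$ parallel. The linearisation of \eqref{ode} at $O$ has characteristic polynomial $(\zeta^2+\mu\zeta+2\mu)^2(\zeta+2\mu)$. Hence $O$ is asymptotically stable.

Along any solution in $\cC_+$ the pair $(u,v)=(\log(r_2/r_1),A_1-A_2)$ solves the linear system
\begin{equation}\label{lin}
u'=2v,\qquad v'=-W(\theta u+v),\qquad\text{where}\quad\theta=\int_0^1r_1^{1-t}r_2^t\,\dd t>0 .
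\end{equation}

\begin{lemma}\label{toO}
A solution that stays in a compact subset of $\cC_+$ for $s\geq0$, and along which $r_2-r_1$ does not change sign, converges to $O$.
\end{lemma}

\begin{proof}
Since $(ve^\tau)'=-W\theta ue^\tau$ does not change sign, $v$ is eventually non-negative or eventually non-positive. So the bounded function $u$ converges. The $\omega$-limit set $\Omega$ of the solution is compact and invariant, and $u$ is constant on it. By \eqref{lin}, $u=v=0$ on $\Omega$.

On the invariant set where $r_1=r_2=r$ and $A_1=A_2=A$ we use an analogue of B\"ohm's Lyapunov function \cite{B99}. Let $E=W^{-1/2}r^{-P/(2\mu+2)}$. From $B'=D-WB$ and $P(A-1)=B-\mu-1$ we find
\[
(EB)'=E\Big(\nu-PA^2+\frac{B^2}{\mu+1}\Big)=\frac{P\nu}{\mu+1}E(A-1)^2 .
\]
By LaSalle's invariance principle, $\Omega$ contains a non-empty invariant set on which $A=1$. There $r=1$ by \eqref{ode} and $W=\mu$ by \eqref{con}. Thus $O\in\Omega$, and the claim follows from the asymptotic stability of $O$.
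\end{proof}

\section{Collapse and confinement}\label{secest}

The following open condition describes a state in which $N_1$ is very large and expanding, while $N_2$ is very small and shrinking.

\begin{definition}
Let $0<\epsilon<1$. A point of $\cC_+$ satisfies $H_2(\epsilon)$ if
\[
r_1<\epsilon,\qquad r_2>1/\epsilon,\qquad A_1>1+\eta,\qquad A_2<1,\qquad a<L .
\]
Condition $H_1(\epsilon)$ is obtained by exchanging the indices $1$ and $2$.
\end{definition}

Our hypotheses are symmetric in the two indices, so every statement below also holds with the indices exchanged.

\subsection{Collapsing solutions}
Define
\[
\Xi=(A_1,A_2,W,Wr_1,Wr_2),\qquad \Xi_1=(A_1^*,0,0,0,0),\qquad \Xi_2=(0,A_2^*,0,0,0).
\]
By collapse we mean that $\Xi$ becomes trapped near $\Xi_1$ or $\Xi_2$, as in the next lemma.

\begin{lemma}\label{trap}
For every $\delta>0$ there is $\delta'>0$ with the following property. If a solution in $\cC$ has $|\Xi-\Xi_i|<\delta'$ at some time, then $|\Xi-\Xi_i|<\delta$ at all later times and $W\to0$.
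\end{lemma}

\begin{proof}
At $\Xi_i$ we have $B=-b$ with $b=\nu-p_iA_i^*>0$. Since $(Wr_j)'=2Wr_j(B-A_j-W)$, the functions $W,Wr_1,Wr_2$ decay at least like $e^{-bs}$ for as long as $B\leq-b/2$. During this time $a\leq\nu$, so the total variation of $A_j$ is at most $\int(Wr_j+WA_j)=O(\delta')$. For small $\delta'$ the inequality $B<-b/2$ therefore persists for all time, and the claims follow.
\end{proof}

\begin{prop}\label{collapse}
For every $\delta>0$ there is $\epsilon\in(0,1)$ with the following property. A solution in $\cC_+$ that satisfies $H_2(\epsilon)$ at $s=0$ does not converge to $O$, and it has $|\Xi-\Xi_2|<\delta$ at every $s>0$ at which $r_1=r_2$.
\end{prop}

\begin{proof}
Take $\epsilon$ small. The constants in Steps 1 and 2 depend only on $p_1,p_2,\mu$.

\smallskip\noindent\emph{Step 1: $A_2$ grows while $r_2$ stays large.}
Let $J=[0,s_1)$ be the maximal interval on which $A_1>1$, $A_2<2L$ and $r_2>4L$. On $J$ both $r_1$ and $A_1$ decrease. Also $A_2'\geq Wr_2/2$, so $\int_JWr_2\leq4L$.

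At points of $J$ where $A_2\geq1$, Lemma \ref{alg}(i) gives $D>c$. Since $p_1r_1<\nu$, the constraint then gives $Wr_2>c/p_2$. These points therefore have measure at most $4Lp_2/c$. At them $(\log r_2)'\geq-4L$, and elsewhere $r_2$ increases. With $\kappa=\exp(-16L^2p_2/c)$ we obtain, on $J$,
\[
r_2\geq\kappa/\epsilon,\qquad \tau\leq4L\epsilon/\kappa,\qquad A_1\geq(1+\eta)e^{-4L\epsilon/\kappa}.
\]
If $s_1=\infty$, then $r_1<1$ and $r_2>4L$ for all $s\geq 0$, and there is nothing more to prove. Otherwise, for small $\epsilon$, we have at $s_1$
\[
A_2=2L,\qquad r_2\geq\kappa/\epsilon>4L,\qquad r_1<\epsilon,\qquad p_1A_1<L .
\]

\smallskip\noindent\emph{Step 2: $r_2$ falls to $L$ in bounded time while $A_1$ becomes small.}
Let $[s_1,s_2)$ be the maximal interval on which $A_2>L$, $r_2>L$ and $r_1<1$. Here $p_1A_1\leq L$ by \eqref{basic2}. Hence $p_2A_2\leq a\leq2p_2A_2$ and $p_2r_2/2\leq\rho-\nu\leq p_2r_2$. Put $z=A_2/r_2$. Lemma \ref{alg}(ii) and the constraint give
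\begin{equation}\label{Wz}
\tfrac12A_2z\leq W\leq8p_2A_2z .
\end{equation}
It follows that $(\log z)'=W(z^{-1}-1)+2(A_2-1)$ is negative when $z\geq5$. As $z(s_1)<1$, we have $z\leq5$ throughout. Next,
\[
\Big(\frac1{r_2}\Big)'=\frac{2(A_2-1)}{r_2}\geq z,\qquad
\Big(-\frac1{A_2}\Big)'=\frac{W}{A_2z}-\frac{W}{A_2}\geq\frac12-8p_2z .
\]
So $8p_2/r_2-1/A_2$ has derivative at least $\frac12$. It takes values in $(-1/L,8p_2/L)$, and therefore $s_2-s_1\leq2$.

In particular $r_1\leq e^4\epsilon<1$ on $[s_1,s_2]$, so at $s_2$ either $r_2=L$ or $A_2=L$. In the second case $A_2'(s_2)\leq0$, which forces $r_2=L$ as well. Thus at $s_2$
\begin{equation}\label{exit}
r_2=L,\qquad L\leq A_2\leq5L,\qquad L/2\leq W\leq200p_2L .
\end{equation}
By \eqref{Wz} we also have $(\log A_2)'\geq A_2/2-W$, so $(\log r_2+4\log A_2)'\geq-4W$. Integrating gives
\[
4\int_{s_1}^{s_2}W\geq\log\frac{\kappa}{\epsilon L}-4\log\frac52 .
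\]
Now \eqref{basic2}, applied on $[s_1,s_2]$, shows that $A_1(s_2)=O(\epsilon^{1/4})$. Note that $r_1<r_2$ on all of $[0,s_2]$.

\smallskip\noindent\emph{Step 3: the limiting solution.}
Consider a solution in $\cC$ whose initial value satisfies \eqref{exit} and $r_1=A_1=0$. Then $r_1$ and $A_1$ vanish identically, while $r_2$ and $W$ stay positive. We claim that $\Xi\to\Xi_2$.

As long as $A_2>A_2^*$ we have $((A_2-r_2)e^\tau)'=-r_2'e^\tau>0$, so $r_2\leq A_2$. If $A_2$ reached $A_2^*$, we would have $\rho\leq p_2A_2^*<\nu$ and $D=0$ at that time, contradicting \eqref{con}. So $A_2$ decreases to a limit $A_\infty\geq A_2^*>1$, and $r_2\to0$.

Since $\int W(A_2-r_2)$ is finite, so is $\int W$. As $(\log W)'$ is bounded above, this implies $W\to0$. The constraint now shows that $D(0,A_\infty)=0$ and that $D<0$ for large $s$. Hence $A_2$ eventually lies between the two roots of $D(0,\cdot)$, and $A_\infty=A_2^*$. This proves the claim.

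\smallskip\noindent\emph{Step 4: conclusion.}
Suppose that the proposition fails for some $\delta$. Then there are counterexamples with $\epsilon\to0$, and they have $s_1<\infty$. By Step 2, a subsequence of their values at $s_2$ converges to an initial value as in Step 3. Let $\delta'$ be given by Lemma \ref{trap}. The limiting solution has $|\Xi-\Xi_2|<\delta'$ at some time $s_3$, and $r_1<r_2$ on $[0,s_3]$.

By continuous dependence, late members of the subsequence have $r_1<r_2$ on $[0,s_2+s_3]$ and $|\Xi-\Xi_2|<\delta'$ at $s_2+s_3$. By Lemma \ref{trap} they satisfy $|\Xi-\Xi_2|<\delta$ from then on, and $W\to0$. So they are not counterexamples.
\end{proof}

\subsection{Confinement of the other solutions}

\begin{prop}\label{confine}
For every $\epsilon\in(0,1)$ there is a compact set $C_\epsilon\subset\cC_+$ with the following property. A solution in $\cC_+$ which at no time $s\geq0$ satisfies $H_1(\epsilon)$ or $H_2(\epsilon)$ lies in $C_\epsilon$ for all large $s$.
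\end{prop}

\begin{proof}
Consider such a solution. Fix $L_1\geq2L$ with $e^{2L/L_1}<1+\eta$, and note that
\begin{equation}\label{agrow}
a'\geq W\rho/2>0\qquad\text{whenever }\rho\geq L_1\text{ and }a\leq L .
\end{equation}

\smallskip\noindent\emph{Step 1: $\rho\leq L_1$ at some time.}
Suppose that $\rho>L_1$ for all $s\geq0$. Then $D>0$.

Assume first that $a<L$ for all $s$. Then $\int W\rho\leq2L$ by \eqref{agrow}. Since $|A_i'|\leq2W\rho$ and $D\leq W\rho$, the pair $(A_1,A_2)$ converges to a zero of $D$. By Lemma \ref{alg}(i), one of the $r_i$ tends to $0$, the other tends to $\infty$, and $H_1(\epsilon)$ or $H_2(\epsilon)$ eventually holds. This is excluded.

By \eqref{agrow} we must then have $a\geq L>P$ from some time on, so $r_1^{p_1}r_2^{p_2}\to0$. Since $\rho>L_1$, it follows that $p_1r_1\neq p_2r_2$ at late times, say $p_2r_2>\rho/2$. Then $r_2>4$ and $Wr_2\geq D/(2p_2)\geq L^2/(8p_2)$. Hence $A_2'\geq L^2/(16p_2)$ whenever $A_2\leq2$. So $A_2\geq2$ eventually and $r_2\to0$, a contradiction.

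\smallskip\noindent\emph{Step 2: an upper bound for $r_1$ and $r_2$.}
Translate $s$ so that $\rho(0)\leq L_1$. We show that $r_1,r_2<R$ for $s\geq0$, where $R\geq e^4L_1$ depends only on $\epsilon$. Otherwise let $s_2$ be the first time at which one of them, say $r_2$, equals $R$. Then $A_2(s_2)\leq1$, and $s_2\geq2$ by \eqref{basic2}. We will show that $H_2(\epsilon)$ holds at $s_1=s_2-1$ if $R$ is large.

On $[s_1,s_2]$ we have $r_2\geq e^{-2}R>L_1$, and $A_2'\geq W(r_2-1)>0$ wherever $A_2\leq1$. Thus $A_2<1$ on $[s_1,s_2)$, and
\[
\int_{s_1}^{s_2}W\leq(e^{-2}R-1)^{-1}\leq\log2 .
\]
Suppose that $a(s_1)\geq L$. The function $\hat a=a\exp\int_{s_1}^sW$ is non-decreasing, so $a\geq L/2$ on $[s_1,s_2]$. Then $W\rho\geq D\geq a^2/4$ gives $\hat a'\geq\hat a^2/8$. So $\hat a$ blows up within time $8/L<1$, which is impossible. Hence $a(s_1)<L$.

Let $s_0$ be the last time before $s_1$ at which $\rho=L_1$, and let $I=[s_0,s_1]$. By \eqref{basic2} its length satisfies $|I|\geq\frac12\log(e^{-2}R/L_1)$. By \eqref{agrow} we have $a<L$ on $I$, and so
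\[
\int_ID\leq\int_IW\rho\leq2L,\qquad \exp\int_IW\leq e^{2L/L_1}<1+\eta .
\]
Since $A_2e^\tau$ is non-decreasing and $A_2(s_1)<1$, we have $A_2<1+\eta$ on $I$. Since $D>0$ on $I$, we have $D\leq c$ outside a subset of measure at most $2L/c$. Outside that subset Lemma \ref{alg}(i) gives $A_1>1+3\eta$. Therefore
\[
\log r_1(s_1)\leq\log L_1+4L/c-6\eta\,(|I|-2L/c).
\]
If $|I|>2L/c$, the monotonicity of $A_1e^\tau$ also gives $A_1(s_1)>(1+3\eta)/(1+\eta)\geq1+\eta$. For $R$ large in terms of $\epsilon$, all five conditions of $H_2(\epsilon)$ now hold at $s_1$. This is the required contradiction.

\smallskip\noindent\emph{Step 3: upper bounds for $A_i$ and $W$.}
If $A_i\geq2R$, then $W\geq D/\rho\geq R/P$ by Lemma \ref{alg}(ii), and so $A_i'\leq-R^2/P$. Hence $A_i\leq2R$ eventually. After that $W'\leq2W(2PR-1-W)$. So the solution eventually stays in the box
\[
r_i\leq R,\qquad A_i\leq2R,\qquad W\leq2PR .
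\]

\smallskip\noindent\emph{Step 4: lower bounds.}
We use the method of average Lyapunov functions \cite{H84}. Let $\mathcal K$ be the set of points of $\cC$ whose forward orbit stays in the box. It is compact and forward invariant. The function $Z=Wr_1^{p_1}r_2^{p_2}$ satisfies
\begin{equation}\label{Z}
Z'=2(\mu-W)Z .
\end{equation}

We claim that $\int_0^\infty W<\infty$ for every solution in $\mathcal K\cap\{Z=0\}$. Suppose not. Then $W>0$, so we may assume that $r_1\equiv0$, and then $A_1\to0$. Since
\[
(Wr_2^{p_2})'=2(p_1A_1+p_2-\nu-1-W)\,Wr_2^{p_2},
\]
the function $Wr_2^{p_2}$ decays exponentially. As $W$ is bounded, so does $Wr_2$. The equation $A_2'=Wr_2-WA_2$ now gives $A_2\to0$. Thus $B\to-\nu$ and $W$ decays exponentially, a contradiction.

For each point of $\mathcal K\cap\{Z=0\}$ there is therefore a time $t\geq1$ with $\int_0^t2(\mu-W)>1$, and the same $t$ works for nearby points. By compactness there are $Z_0,t_0>0$ such that every solution in $\mathcal K$ with $Z(0)\leq Z_0$ has $Z(t)\geq eZ(0)$ for some $t\in[1,t_0]$.

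A solution in $\mathcal K\cap\cC_+$ must then reach $\{Z\geq Z_0\}$, and each later excursion into $\{Z<Z_0\}$ lasts at most $t_0$. By \eqref{Z}, eventually $Z\geq Z_0e^{-4PRt_0}$. Within the box this gives $W,r_1,r_2\geq\delta_1$ for some $\delta_1>0$ depending only on $\epsilon$. Finally, \eqref{ode} gives $A_i\geq\delta_1/2$ for large $s$.
\end{proof}

\section{Periodic solutions}\label{secper}

\subsection{The return map}
Define two closed subsets of $\cC_+$ by
\[
\Sigma_1=\{r_1=r_2,\ A_1\geq A_2\},\qquad \Sigma_2=\{r_1=r_2,\ A_2\geq A_1\}.
\]
Both contain $O$. On them we set $w=W^2r_1$, so that the constraint becomes
\begin{equation}\label{quad}
\nu W^2+DW-Pw=0 .
\end{equation}
For given $A_1,A_2$ and $w>0$ this has exactly one positive root $W$. The coordinates $(A_1,A_2,w)$ therefore identify $\Sigma_1$ homeomorphically with $\{A_1\geq A_2>0,\ w>0\}\subset\R^3$, and similarly for $\Sigma_2$. We use these coordinates from now on, and adjoin to $\Sigma_1$ and $\Sigma_2$ the boundary points
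\[
x_1^*=(A_1^*,0,0),\qquad x_2^*=(0,A_2^*,0).
\]
By \eqref{quad} and $PWr_1=D+\nu W$, a sequence in $\Sigma_i$ tends to $x_i^*$ if and only if $\Xi\to\Xi_i$ along it.

For $x\in\Sigma_1\cup\Sigma_2$, let $x(s)$ be the solution of \eqref{ode} starting at $x$. Let $(\hat u,\hat v)$ be the solution of \eqref{lin} along $x(s)$ with initial value $(0,1)$, and let $T(x)\in(0,\infty]$ be the first positive zero of $\hat u$. The zeros of $\hat u$ are simple, so $T$ is continuous as a map to $(0,\infty]$. By linearity,
\[
(\log(r_2/r_1),\,A_1-A_2)=(A_1-A_2)(0)\cdot(\hat u,\hat v).
\]
For $x\in\Sigma_1$ it follows that $r_1\leq r_2$ on $[0,T(x))$, and that $x(T(x))\in\Sigma_2$ if $T(x)$ is finite. Define $F_1:\Sigma_1\to\Sigma_2\cup\{x_2^*\}$ by
\[
F_1(x)=\begin{cases}
x(T(x))&\text{if }T(x)<\infty,\\
O&\text{if }T(x)=\infty\text{ and }x(s)\to O,\\
x_2^*&\text{otherwise.}
\end{cases}
\]
Define $F_2:\Sigma_2\to\Sigma_1\cup\{x_1^*\}$ in the same way. The successive return times of a solution are the zeros of $\hat u$, so they have no finite accumulation point.

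\begin{lemma}\label{cont}
The maps $F_1$ and $F_2$ are continuous.
\end{lemma}

\begin{proof}
We treat $F_1$. Continuity at points where $T$ is finite is clear. Let $T(x)=\infty$ and $x_j\to x$, so that $T(x_j)\to\infty$. If $x(s)\to O$, then $F_1(x_j)\to O$ because $O$ is asymptotically stable.

Suppose that $x(s)$ does not converge to $O$. Let $\delta>0$ and take $\epsilon$ from Proposition \ref{collapse}. Along $x(s)$ we have $r_1\leq r_2$, so $H_1(\epsilon)$ never holds. By Lemma \ref{toO} and Proposition \ref{confine}, $H_2(\epsilon)$ holds at some time $s_0$. For large $j$ the point $x_j(s_0)$ also satisfies $H_2(\epsilon)$, and $T(x_j)>s_0$. By Proposition \ref{collapse}, either $F_1(x_j)=x_2^*$, or $|\Xi-\Xi_2|<\delta$ at $F_1(x_j)$. As $\delta$ is arbitrary, $F_1(x_j)\to x_2^*$.
\end{proof}

\subsection{A third fixed point}
We need the following consequence of classical degree theory. Its proof is given in Appendix \ref{appdeg}.

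\begin{lemma}\label{three}
Let $G$ be a continuous map from a closed half-space of $\R^3$ to itself. Suppose that there is a compact set which contains $G^j(x)$ for every $x$ and all sufficiently large $j$ (depending on $x$). If $G$ has two distinct asymptotically stable fixed points, then it has a third fixed point.
\end{lemma}

\begin{prop}\label{periodic}
The system \eqref{ode} has a periodic solution in $\cC_+$ along which $r_1/r_2$ is not constant.
\end{prop}

\begin{proof}
Let $U_i=\{x\in\Sigma_i:|x-x_i^*|<\delta_0\}$. By Lemma \ref{trap} we can choose $\delta_0>0$ so small that solutions starting in $U_1\cup U_2$ have $A_1\neq A_2$ for all $s\geq0$ and $W\to0$. Then $T=\infty$ on $U_1\cup U_2$ and $O\notin U_1\cup U_2$. Moreover $F_1\equiv x_2^*$ on $U_1$, and $F_2\equiv x_1^*$ on $U_2$.

Define continuous maps $\pi_i:\Sigma_i\cup\{x_i^*\}\to\Sigma_i$ by
\[
\pi_i(x)=x+\max\Big\{0,\frac{\delta_0}2-|x-x_i^*|\Big\}\frac{(1,1,1)}{\sqrt3}.
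\]
Every point moved by $\pi_i$ is mapped into $U_i$. Put
\[
G_1=\pi_2\circ F_1,\qquad G_2=\pi_1\circ F_2,\qquad G=G_2\circ G_1 .
\]
Then $G$ is a continuous map from $\Sigma_1$ to itself, and $(\log A_2,\log w,A_1-A_2)$ identifies $\Sigma_1$ with a closed half-space. We check the hypotheses of Lemma \ref{three}.

The map $G$ is constant on $U_1$, with value $x_\infty=\pi_1(x_1^*)\in U_1$. So $x_\infty$ is an asymptotically stable fixed point. For $x$ near $O$, the iterates of $x$ are points of the solution $x(s)$ at times tending to infinity, or they are eventually equal to $O$. So $O$ is a second asymptotically stable fixed point.

By Proposition \ref{collapse} we can fix $\epsilon$ such that, once $H_i(\epsilon)$ holds along a solution, its next return lies in $U_i$ if there is one. Given $x\in\Sigma_1$, consider the sequence $x,G_1(x),G_2G_1(x),\dots$. If it meets $U_1\cup U_2\cup\{O\}$, then $G^j(x)$ is eventually $x_\infty$ or $O$. Otherwise its terms are the successive returns of the solution $x(s)$, at times tending to infinity, and this solution never satisfies $H_1(\epsilon)$ or $H_2(\epsilon)$. By Proposition \ref{confine}, $G^j(x)\in C_\epsilon$ for large $j$. So every orbit eventually lies in the compact set $(C_\epsilon\cap\Sigma_1)\cup\{O,x_\infty\}$.

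Lemma \ref{three} gives a fixed point $x\notin\{O,x_\infty\}$. Let $y=G_1(x)$. Then $x\notin U_1\cup\{O\}$ and $y\notin U_2\cup\{O\}$, since otherwise $G(x)$ would be $x_\infty$ or $O$. Hence $y=F_1(x)$ and $x=F_2(y)$, and both $T(x)$ and $T(y)$ are finite. The solution through $x$ is therefore periodic. If $r_1/r_2$ were constant along it, Lemma \ref{toO} would give $x=O$.
\end{proof}

\section{Solutions without Killing vectors}\label{seckill}

\subsection{Killing vectors of the periodic metrics}

\begin{proof}[Proof of Theorem \ref{warped}]
Take the solution from Proposition \ref{periodic}. It is analytic because \eqref{ode} is polynomial, and \eqref{ansatz} solves the QEE by Lemma \ref{reduction}.

The coefficients of the characteristic polynomial of the Ricci endomorphism are analytic functions of $s$. If they were all constant, the eigenvalues $1+\mu\alpha_i/W$ would be constant. Since $\alpha_i=-\frac12(\log r_i)'$ has mean zero, this would force $\alpha_i\equiv0$, and $r_1/r_2$ would be constant. So some coefficient is non-constant, and its derivative has isolated zeros.

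A Killing vector $K$ on $I\times V_1\times V_2$ annihilates this coefficient, so $K(s)=0$. Hence $K$ preserves $W$ and $\nabla s=W^{-1}\partial_s$, and $[K,\partial_s]=0$. Thus $K$ is a vector field on $V_1\times V_2$, independent of $s$, and
\[
r_1(s)^{-1}\mathcal{L}_Kh_1+r_2(s)^{-1}\mathcal{L}_Kh_2=0\qquad\text{for all }s\in I .
\]
By analyticity $r_1/r_2$ is non-constant on $I$, so $\mathcal{L}_Kh_1=\mathcal{L}_Kh_2=0$. The flow of $K$ then preserves the kernels of $h_1$ and $h_2$, which are the tangent spaces of the two factors. Therefore $K=K_1+K_2$, with $K_i$ a Killing vector of $(V_i,h_i)$.
\end{proof}

\begin{example}
Let $n\geq5$, let $m$ satisfy \eqref{range}, and take for $N_1,N_2$ round spheres of dimensions $\lfloor\frac{n-1}2\rfloor$ and $\lceil\frac{n-1}2\rceil$. Theorem \ref{warped} gives a non-gradient solution on $S^1\times N_1\times N_2$. It has Killing vectors, but none of the form \eqref{Kansatz}. Indeed, $K(s)=0$ would give $\partial_s\Gamma=-2\Gamma$, which has no positive periodic solution. So the Ansatz \eqref{Kansatz} fails already on $S^1\times S^2\times S^2$, for all $-1<m<0$.
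\end{example}

\subsection{Closed quotients}
It remains to remove the symmetries of the factors.

\begin{lemma}\label{factors}
For every $p\geq3$ there is a closed connected $p$-manifold $(N,h)$ with $\Ric(h)=h$, and an isometry $\phi$ of $N$ which preserves no non-zero Killing vector. For even $p$ one can choose $N$ to have no non-zero Killing vector on any open subset.
\end{lemma}

\begin{proof}
Let $p=2k$ with $k\geq2$, and let $N$ be the Fermat hypersurface of degree $k+1$ in $\mathbb{CP}^{k+1}$. It carries a K\"ahler-Einstein metric of positive scalar curvature \cite{Ti87}. Its anticanonical bundle is $\mathcal O(1)$, so its automorphisms are projective linear. For a smooth hypersurface of degree at least $3$ and dimension at least $2$, these form a finite group \cite{MM64}. Killing vectors of a closed K\"ahler manifold are holomorphic, so $N$ has none, and we take $\phi=\mathrm{id}$.

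Moreover, $N$ is simply connected, and Einstein metrics are analytic \cite{DK81}. On a simply connected analytic Riemannian manifold every local Killing vector extends globally \cite{N60}. So $N$ has no local Killing vectors either.

Now let $p=2k-1$ with $k\geq2$. Choose a prime $q>2k$ and put $\zeta=e^{2\pi i/q}$. Let $N$ be the quotient of a round sphere in $\C^k$ by the free action of $\gamma=\mathrm{diag}(\zeta,\zeta^2,\dots,\zeta^k)$. The numbers $\zeta^{\pm1},\dots,\zeta^{\pm k}$ are distinct, so the centraliser of $\gamma$ in $\mathfrak{so}(2k)$ consists of the imaginary diagonal matrices. These are the Killing vectors of $N$. Complex conjugation descends to an isometry $\phi$ of $N$, and it acts on them as $-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Set $p_1=\lfloor\frac{n-1}2\rfloor$ and $p_2=\lceil\frac{n-1}2\rceil$. Then \eqref{range} is the hypothesis of Theorem \ref{warped}. Let $\ell$ be a period of the resulting functions $W,r_1,r_2$.

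For $n\geq7$ choose $(N_i,h_i,\phi_i)$ as in Lemma \ref{factors}. Let $M$ be the quotient of $\R\times N_1\times N_2$ by the group generated by
\[
(s,y_1,y_2)\mapsto(s+\ell,\phi_1(y_1),\phi_2(y_2)).
\]
The data \eqref{ansatz} descend to the closed manifold $M$. The form $X^\flat=m\,\dd s$ has no zeros, so it is not exact. A Killing vector of $M$ lifts to $K_1+K_2$ with $K_i$ invariant under $\phi_i$, and therefore vanishes. If $n\equiv1\pmod4$, then $p_1=p_2\geq4$ is even. Theorem \ref{warped} and Lemma \ref{factors} then exclude local Killing vectors too.

For $n=6$ we use the quaternions $\mathbb H$. Take $N_1=S^2\subset\operatorname{Im}\mathbb H$ and $N_2=S^3\subset\mathbb H$, with round metrics scaled so that $\Ric(h_i)=h_i$. Let $Q_8=\{\pm1,\pm i,\pm j,\pm k\}$. Consider the isometries which send $(s,y,z)$ to
\[
(s,\,qyq^{-1},\,qz)\quad(q\in Q_8),\qquad (s,\,y,\,ze^{2\pi i/3}),\qquad (s+\ell,\,y,\,zj).
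\]
The first two kinds generate $Q_8\times\Z_3$, which acts freely on $S^3$ because $8$ and $3$ are coprime. The last map normalises this group. The quotient $M$ is therefore a closed manifold, and it carries a non-gradient solution as before.

A Killing vector of $M$ lifts to $K_1+K_2$, where $K_1(y)=\beta_0y-y\beta_0$ and $K_2(z)=\beta_1z+z\beta_2$ for unique $\beta_0,\beta_1,\beta_2\in\operatorname{Im}\mathbb H$. By invariance, $\beta_0$ and $\beta_1$ commute with $Q_8$, and $\beta_2$ commutes with $e^{2\pi i/3}$ and $j$. Hence all three vanish.
\end{proof}

\begin{proof}[Proof of Corollary \ref{crit}]
The lower bound is \cite[Theorem 1.1]{CD}. For the upper bound, \eqref{range} holds whenever $n\geq2\lfloor|m|\rfloor+5$, so Theorem \ref{main} applies with $n=\max\{6,2\lfloor|m|\rfloor+5\}$.
\end{proof}

\appendix

\section{The degree count}\label{appdeg}

We use the mod $p$ theorem of Zabreiko and Krasnosel'skii \cite{ZK71} and Steinlein \cite{S72} (see also \cite{MN08}) in the following form. Let $G:\R^3\to\R^3$ be continuous, $U$ a bounded open set and $q$ a prime. Suppose that $G^q$ has no fixed point on $\partial U$, and that $G$ maps the set of fixed points of $G^q$ in $U$ into itself. Then the Brouwer degrees satisfy
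\[
\deg(\mathrm{id}-G,U,0)\equiv\deg(\mathrm{id}-G^q,U,0)\pmod q .
\]
The argument below is a standard use of this theorem.

\begin{proof}[Proof of Lemma \ref{three}]
Precompose $G$ with the nearest-point retraction of $\R^3$ onto the half-space. This changes neither the fixed points nor the hypotheses, so we may assume that $G$ is defined on $\R^3$.

Call an open ball $U$ absorbing if $G^j(\overline U)\subset U$ for all large $j$. For such a ball and every large prime $q$, the mod $p$ theorem applies. Also $\deg(\mathrm{id}-G^q,U,0)=1$, because $G^q$ maps the closed ball into its interior. Hence $\deg(\mathrm{id}-G,U,0)=1$.

An asymptotically stable fixed point attracts a small closed ball around it uniformly. So the two given fixed points lie in disjoint absorbing balls $V_1,V_2$, whose closures contain no other fixed points.

Let $V$ be an open ball containing the compact set of the hypothesis. For every compact set $C$ there is, by continuity, an integer $j(C)$ such that each $x\in C$ has $G^j(x)\in V$ for some $1\leq j\leq j(C)$. So the forward orbit of $\overline V$ is contained in the compact set
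\[
C_*=\bigcup_{0\leq j\leq j(\overline V)}G^j(\overline V).
\]
Let $U$ be an open ball containing $C_*\cup\overline V_1\cup\overline V_2$. Then $G^j(\overline U)\subset C_*$ for $j\geq j(\overline U)$, so $U$ is absorbing. By additivity, the degree of $\mathrm{id}-G$ on $U\setminus(\overline V_1\cup\overline V_2)$ is $1-1-1=-1$. This set therefore contains a fixed point.
\end{proof}

\end{document}
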